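# A singly exponential Erdős–Szekeres theorem for arrays in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must an array of distinct real numbers be to contain a monotone subarray of side $n$? For this problem of Fishburn and Graham, the known lower bounds are singly exponential, while the known upper bounds were doubly exponential even for matrices. We prove that the growth is singly exponential in dimensions two and three. In particular, every matrix of side $n^{Cn^2}$ contains a monotone $n\times n$ submatrix. We also obtain singly exponential bounds for lex-monotone subarrays, where the previous bound in dimension three was triply exponential.

## 1. Introduction

The Erdős–Szekeres theorem [ES] says that any $(n-1)^2+1$ distinct reals contain a monotone subsequence of length $n$. Xu [X], in settling Chung's conjecture on piecewise monotone subsequences, places it in a family of problems asking how large a monotone structure is unavoidable. We treat a member of that family for which even the number of exponentials in the answer was unknown.

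A *$d$-dimensional array* is an injective map $f:[N]^d\to\mathbb R$. A *subarray* is its restriction to a product $A_1\times\dots\times A_d$. A subarray is

- *monotone* if, for each axis, the lines parallel to that axis are all increasing or all decreasing;
- *lexicographic* if $f(a)<f(b)$ exactly when $a$ precedes $b$ lexicographically;
- *lex-monotone* if it becomes lexicographic after permuting the axes and reversing some of them.

Let $M_d(n)$ be the least $N$ that forces a monotone subarray of side $n$. Define $L_d(n)$ likewise for lex-monotone subarrays, so that $M_d(n)\le L_d(n)$.

Fishburn and Graham [FG] proved that these numbers are finite, and obtained lower bounds from random arrays. In a random array, a given subarray of side $n$ is monotone with probability at most $2(n!)^{-n^{d-1}}$. A union bound therefore gives
$$M_d(n)\ge (n/e)^{n^{d-1}/d}\qquad(d\ge2).\tag{1}$$

The best upper bounds for $d=2,3$, shown below, are due to Bucić, Sudakov and Tran [BST], with a lower-order improvement for $M_2$ by Lichev [L]. Girão, Kronenberg and Scott [GKS] proved that, in every dimension, $M_d$ is at most doubly exponential and $L_d$ is at most triply exponential. They highlight the remaining gap between singly and doubly exponential bounds.

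| | Bound in [BST] | This paper |
|---|---|---|
| $M_2(n)$ | $2^{2^{(2+o(1))n}}$ | $n^{O(n^2)}$ |
| $L_2(n)$ | $2^{2^{(4+o(1))n^2}}$ | $n^{O(n^3)}$ |
| $M_3(n)$ | $2^{2^{(2+o(1))n^2}}$ | $2^{n^{O(1)}}$ |
| $L_3(n)$ | $2^{2^{2^{(2+o(1))n}}}$ | $2^{n^{O(1)}}$ |

**Theorem 1.** There is an absolute constant $C$ such that $M_2(n)\le n^{Cn^2}$ and $L_2(n)\le n^{Cn^3}$ for all $n\ge2$.

**Theorem 2.** There is an absolute constant $C$ such that $M_3(n)\le L_3(n)\le 2^{n^C}$ for all $n\ge2$.

Together with (1), these show that $\log\log M_d(n)$ and $\log\log L_d(n)$ are $\Theta(\log n)$ for $d=2,3$. We do not settle dimensions $d\ge4$.

**Method.** The two-dimensional argument of [BST] fixes about $2n$ rows and makes them monotone one at a time. With so few rows, doubly exponentially many columns are necessary [L]. We use exponentially many rows, and round the entries to a bounded number of levels.

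As in [X], we then decompose a poset. Either some set of rows carries a long chain of rounded columns, or the rounded entry in one row can often be predicted from those in the other rows. In the second case, many rows are constant after rounding on a common set of columns. Rows with different constants are automatically comparable, and the pigeonhole principle finishes the proof.

In three dimensions the same dichotomy leads to sparse sets of positions, so we also need a sparse counting version of the two-dimensional theorem.

## 2. Chains or predictions

Every finite set carries its uniform probability measure, denoted $\mu$. Subscripts denote sections. For example, if $W\subseteq X\times Y\times Z$, then $W_{yz}=\{x:(x,y,z)\in W\}$.

A *rounding* of a real function $f$ is a map $v$ into some $[T]$ such that $v(a)<v(b)$ implies $f(a)<f(b)$. A *strict chain* in $[T]^k$ is a sequence of points that increases strictly in every coordinate. We write $u_{-i}$ for $u$ with its $i$-th coordinate deleted.

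The first lemma combines Mirsky's decomposition into antichains with the peeling argument of Engel, Mitsis, Pelekis and Reiher [EMPR, §2].

**Lemma 3.** Suppose $V\subseteq[T]^k$ has no strict chain of $\ell$ points. Then there are functions $F_{i,r}:[T]^{k-1}\to[T]$, for $i\in[k]$ and $r\in[\ell]$, such that each $u\in V$ satisfies $u_i=F_{i,r}(u_{-i})$ for some $(i,r)$.

*Proof.* Fix $r$. Let $A_0$ consist of those $u\in V$ for which the longest strict chain in $V$ ending at $u$ has $r$ points. For $i=1,\dots,k$, obtain $A_i$ from $A_{i-1}$ by deleting the top point on each line in direction $i$. The points deleted at step $i$ lie on the graph of a function $F_{i,r}$.

Suppose $u\in A_k$. We can raise its $k$-th coordinate to reach a point of $A_{k-1}$, then raise the $(k-1)$-st coordinate to reach $A_{k-2}$, and so on. We end at a point of $A_0$ exceeding $u\in A_0$ in every coordinate, which is impossible. So $A_k$ is empty. ∎

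**Lemma 4.** Let $g:X\times Y\to[T]$. For each $y\in Y$ let $B_1(y),\dots,B_k(y)\subseteq X$ be sets of measure $\beta>0$. Then one of the following holds.

(a) There are $x_1,\dots,x_k$ and $y_1,\dots,y_\ell$ such that $x_i\in B_i(y_j)$ for all $i,j$, and $g(x_i,y_1)<\dots<g(x_i,y_\ell)$ for all $i$.

(b) There are $Q\subseteq Y$ with $\mu(Q)\ge(\beta/T)^k/(2k\ell)$ and $h:X\to[T]$ such that at least a $\beta/(2k\ell)$ fraction of the pairs $(x,y)\in X\times Q$ satisfy $x\in\bigcup_iB_i(y)$ and $g(x,y)=h(x)$.

*Proof.* Say that $y$ *fits* $J=(x_1,\dots,x_k)$ if $x_i\in B_i(y)$ for all $i$. The fitting pairs $(J,y)$ have measure $\beta^k$. Put
$$V_J=\{(g(x_i,y))_{i\le k}: y\text{ fits }J\}.$$
If (a) fails, Lemma 3 gives functions $F^J_{i,r}$ for each $V_J$. For some fixed $(i,r)$, the fitting pairs whose vector satisfies $u_i=F^J_{i,r}(u_{-i})$ have measure at least $\beta^k/(k\ell)$.

For $J'=(x_j)_{j\ne i}$ and $u=(u_j)_{j\ne i}\in[T]^{k-1}$, define the *cell* $(Q,h,P)$ by
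$$\begin{aligned}
Q&=\{y: x_j\in B_j(y)\text{ and }g(x_j,y)=u_j\text{ for all }j\ne i\},\\
h(x)&=F^{(J',x)}_{i,r}(u),\\
P&=\{(x,y):y\in Q,\ x\in B_i(y),\ g(x,y)=h(x)\}.
\end{aligned}\tag{2}$$
Here $(J',x)$ is $J'$ with $x$ inserted in position $i$. We have
$$\mathbb E_{J'}\sum_u\mu(Q)=\beta^{k-1},\qquad \mathbb E_{J'}\sum_u\mu(P)\ge\frac{\beta^k}{k\ell}.$$
Cells with $\mu(P)<\beta\mu(Q)/(2k\ell)$ contribute at most $\beta^k/(2k\ell)$ to the second expectation. Cells with $\mu(Q)<(\beta/T)^k/(2k\ell)$ contribute less than $\beta^k/(2k\ell)$. So some cell is of neither kind, and it gives (b). ∎

## 3. Two dimensions

Theorem 1 follows from the next proposition. For $M_2$, take $k=n$. For $L_2$, take $k=2n^2$ and use the result of [FG] that a monotone matrix of side $2n^2$ contains a lex-monotone one of side $n$.

**Proposition 5.** Let $2\le n\le k$. There is $N=k^{O(kn)}$ such that every $N\times N$ array contains a monotone $k\times k$ subarray or a lex-monotone $n\times n$ subarray.

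*Proof.* Put
$$\beta=\frac1{64k^4},\quad \delta=\frac{\beta}{2k^3},\quad s=\frac{2n^2}{\delta},\quad \varepsilon=\frac{\delta}{4n^2s^n},\quad T=\frac2{\varepsilon^2},\quad N=32k^3s\Big(\frac T\beta\Big)^k.$$
Then $T=k^{O(n)}$ and $N=k^{O(kn)}$. We index rows by $x$ and columns by $y$. Let $v$ be the rounding of $f$ that takes each value in $[T]$ exactly $N^2/T$ times.

*Step 1: light entries.* Call an entry *heavy* in its column if its $v$-value occurs more than $\varepsilon N$ times there, and *light* otherwise. Do the same for rows.

Each value is heavy in at most $N/(\varepsilon T)$ columns, and in at most that many rows. So at most $TN^2/(\varepsilon T)^2=N^2/2$ entries are heavy in both senses. After transposing if necessary, at least $N^2/4$ entries are light in their columns. Hence at least $N/8$ columns each contain $N/8$ such entries.

*Step 2: monotone blocks.* We use a simple form of the positive fraction Erdős–Szekeres theorem (see [SZ] for sharp bounds). In each of these columns take $N/8$ light entries. Split them into $m=2k^2$ equal intervals by position, and also into $m$ equal intervals by $f$-value.

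This gives an $m\times m$ table with $N/(8m)$ entries in each line. The boxes of the table holding at least $N/(16m^2)=\beta N$ entries together hold more than half of the entries. They therefore cannot be covered by $m/2$ lines. By König's theorem, $k^2$ of these boxes have no two in a common line. By Erdős–Szekeres, $k$ of those form a monotone sequence.

Thus the column $y$ has sets $B_1(y)<\dots<B_k(y)$ of light positions, each of size $\beta N$, such that $f(\cdot,y)$ increases along every transversal or decreases along every transversal. Let $Y$ be a set of at least $N/16$ such columns with the same direction.

*Step 3: the dichotomy.* Apply Lemma 4 to $v$ on $[N]\times Y$ with $\ell=k^2$. In case (a), pass to a monotone subsequence of $k$ of the indices $y_1,\dots,y_\ell$. With the rows $x_1<\dots<x_k$, these columns form a monotone subarray.

In case (b), we have $|Q|\ge s$. Call an entry *predicted* if it is light in its column and $v(x,y)=h(x)$. By averaging, there are $s$ columns in which at least a $\delta$ fraction of the entries are predicted. So at least $\delta N/2$ rows have at least $\delta s/2=n^2$ predicted entries in these columns.

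Each such row contains a monotone sequence of $n$ predicted entries. There are at most $2s^n$ choices for its direction and its set $D$ of columns. Hence at least $\delta N/(4s^n)=n^2\varepsilon N$ rows make the same choice.

In any one column of $D$, the entries of these rows are light and have $v$-value $h(x)$. So each value of $h$ occurs on at most $\varepsilon N$ of the rows. Choose $n^2$ of the rows with distinct values of $h$, and then $n$ of those along which $h$ is monotone. These rows and the columns $D$ form a lex-monotone subarray. ∎

## 4. Counting increasing grids in sparse graphs

**Conventions.** In Sections 4–6 we fix $n\ge2$ and put $\ell=2^n$. Logarithms have base 2. For $0<\delta\le1/2$, we write $\delta^*$ for a number
$$2^{-(n\log(1/\delta))^{C}},$$
where the absolute constant $C$ may change between occurrences. For example, $(\delta/n)^{n^2}$, $\delta^{\log(1/\delta)}$ and $(\delta^*)^*$ are all at least $\delta^*$.

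We write $\varepsilon\ll\delta$ if $0<\varepsilon\le\delta^*$ with $C$ sufficiently large. When we *choose* $\varepsilon\ll\delta$, we take $\varepsilon=\delta^*$ and round $1/\varepsilon$ up to an integer.

For now we ignore the order of the indices. An *increasing grid* is a pair of tuples $(x_i),(y_j)$ such that $f(x_i,y_j)$ is strictly increasing in $i$ and in $j$. It is *in $W$* if every $(x_i,y_j)$ lies in $W$. Three-dimensional increasing grids are defined in the same way.

For $0<p\le1$, call a graph $G\subseteq X\times Y$ *$(p,\eta)$-spread* if
$$\mu(G\cap(A\times B))\le p\,\mu(A)\mu(B)+\eta\qquad\text{for all }A\subseteq X,\ B\subseteq Y.$$
This is a variant of the notion in [KLM], of which we need only elementary properties. Write $\Gamma(\mathbf y)$ for the common neighbourhood in $G$ of a tuple $\mathbf y$.

**Lemma 6.**

(a) Let $\mu(G)\ge\gamma$ and $0<\eta<1$. There are $p\ge\gamma$ and a rectangle of measure at least $\eta^{\log(1/\gamma)}$ relative to which $G$ is $(p,\eta)$-spread and has density at least $p/2$.

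(b) Let $G$ be $(p,\eta)$-spread. The tuples $(x_1,\dots,x_a,y_1,\dots,y_b)$ with $x_i\in A_i$, $y_j\in B_j$ and all $(x_i,y_j)\in G$ have measure at most
$$p^{ab}\prod_i\mu(A_i)\prod_j\mu(B_j)+ab\eta.$$

(c) Let $G$ be $(p,\eta)$-spread, and let $A\subseteq X$ have measure at most $\sigma>0$. Then $\mu(A\cap\Gamma(\mathbf y))\le(2p)^k\sigma$ for all $\mathbf y\in Y^k$ outside a set of measure at most $k\eta/(p^k\sigma)$.

*Proof.* (a) Let the current density be $q$. If $G$ is not $(\min(1,2q),\eta)$-spread, pass to a violating rectangle. It has relative measure more than $\eta$ and density more than $2q$. This can happen at most $\log(1/\gamma)$ times.

(b) Remove the edge conditions one at a time. When all variables except the two ends of an edge are fixed, the other conditions confine those ends to a rectangle. So the count is at most $p$ times the count without that edge, plus $\eta$.

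(c) For $k=1$, the exceptional set $B$ satisfies $2p\sigma\mu(B)\le p\sigma\mu(B)+\eta$. Iterate, replacing $\sigma$ by $(2p)^j\sigma$ for $j=0,\dots,k-1$. ∎

The point of the next result is that the factor $\delta^*$ does not depend on $p$.

**Proposition 7.** Let $0<\delta\le1/2$, $\eta\ll\delta p$ and $|X|,|Y|\ge1/\eta$. Let $G\subseteq X\times Y$ be $(p,\eta)$-spread, and let $W\subseteq G$ have measure at least $\delta p$. For every injective $f:W\to\mathbb R$, the increasing $n\times n$ grids in $W$ have measure at least $\delta^*p^{n^2}$ in $X^n\times Y^n$.

*Proof.* Choose $\varepsilon\ll\delta$, then $1/T\ll\varepsilon$, then $\tau\ll1/T$. All three numbers are at least $\delta^*$, so we may assume $\eta\ll\tau p$. Let $v:W\to[T]$ be a rounding whose classes are as equal as possible. Each class has measure at most $2p/T$.

*Step 1: blocks.* Call $(x,y)\in W$ *heavy along $X$* if its $v$-value is taken on a subset of $W_y$ of measure more than $\varepsilon p$. Define heaviness along $Y$ symmetrically.

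The points of a given value that are heavy in both senses lie in a rectangle whose sides have measure at most $2/(\varepsilon T)$. So all such points together have measure at most
$$T\big(4p/(\varepsilon T)^2+\eta\big)\le\delta p/2.$$
By symmetry we may assume that the set $W'$ of points not heavy along $X$ has measure at least $\delta p/4$.

Let $Y_0=\{y:\mu(W'_y)\ge\delta p/8\}$. Spreadness gives $p\mu(Y_0)+\eta\ge\delta p/8$, so $\mu(Y_0)\ge\delta/16$. For $y\in Y_0$ choose blocks $B_1(y),\dots,B_n(y)\subseteq W'_y$ of size $\lfloor\delta p|X|/(8n)\rfloor$, with $f(\cdot,y)$ increasing from block to block. Write their common measure as $\beta p$, where $\delta/(16n)\le\beta\le1$.

*Step 2: chains or cells.* Define fitting pairs $(J,y)\in X^n\times Y_0$ as in Lemma 4. They have measure $m\beta p$ in $X^n\times Y$, where $m=\mu(Y_0)(\beta p)^{n-1}$.

Let $V_J$ consist of those vectors $(v(x_i,y))_i$ that are attained by a set of fitting $y$ of measure at least $\tau p^n$. Let $\mathcal J$ be the set of $J$ for which $V_J$ has a strict chain of $n$ points. If $\mu(\mathcal J)\ge\tau$, the increasing grids have measure at least $\tau(\tau p^n)^n$ and we are done.

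Otherwise, by Cauchy–Schwarz and Lemma 6(b), the fitting pairs with $J\in\mathcal J$ have measure at most
$$\big(\tau\,\mathbb E_J\,\mu(\Gamma(J))^2\big)^{1/2}\le\sqrt{2\tau}\,p^n.$$
Those whose vector is not in $V_J$ have measure at most $T^n\tau p^n$. At least half of the fitting pairs remain.

Apply Lemma 3 to each $V_J$ with $J\notin\mathcal J$, and take arbitrary functions for $J\in\mathcal J$. Select the most popular $(i,r)$ and form the cells (2), with $v$ in place of $g$ and with $Q\subseteq Y_0$. Putting $\kappa=\beta/(4n^2)$, we get
$$\mathbb E_{J'}\sum_u\mu(Q)=m,\qquad\mathbb E_{J'}\sum_u\mu(P)\ge2\kappa pm,\qquad\mu(P)\le p\mu(Q).$$

Call a cell *good* if $\mu(P)\ge\kappa p\mu(Q)$ and $\mu(Q)\ge\tau p^{n-1}$. The other cells contribute at most $\kappa pm+T^n\tau p^n\le\frac32\kappa pm$ to the second expectation. So the good cells contribute at least $\kappa m/2$ to the first.

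Let $Q(J')$ be the largest set $Q$ among the good cells for $J'$, or the empty set if there is none. Then $\mathbb E\,\mu(Q(J'))\ge\kappa m/(2T^n)$. By convexity,
$$\mathbb E_{J'}\,\mu(Q(J'))^n\ge\delta^*p^{n(n-1)}.\tag{3}$$

*Step 3: grids in a good cell.* Fix a good cell $(Q,h,P)$. Delete from $P$ every pair whose $x$ lies in a level set of $h$ of measure more than $\sqrt\varepsilon$. There are at most $\varepsilon^{-1/2}$ such level sets, and $P\subseteq W'$. So we lose measure at most $\sqrt\varepsilon\,p\mu(Q)$. The average size of $P_x$ is still at least $\kappa p|Q|/2\ge n$.

For $\mathbf y\in Q^n$, let $R(\mathbf y)$ be the set of $x$ with all $(x,y_j)\in P$ and $f(x,y_1)<\dots<f(x,y_n)$. By convexity,
$$\mathbb E_{\mathbf y\in Q^n}\,\mu(R(\mathbf y))=|Q|^{-n}\,\mathbb E_x\binom{|P_x|}{n}\ge\Big(\frac{\kappa p}{2n}\Big)^n.$$
Hence the pairs $(\mathbf x,\mathbf y)$ with $\mathbf y\in Q^n$ and $\mathbf x\in R(\mathbf y)^n$ have measure at least $(\kappa/2n)^{n^2}p^{n^2}\mu(Q)^n$.

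By Lemma 6(b), those with $h(x_a)=h(x_b)$ for some $a\ne b$ have measure at most
$$n^2\big(\sqrt\varepsilon\,p^{n^2}\mu(Q)^n+Tn^2\eta\big),$$
which is less than half of the total. Each remaining pair becomes an increasing grid when $\mathbf x$ is sorted by $h$. So the increasing grids with $\mathbf y\in Q^n$ have measure at least $\delta^*p^{n^2}\mu(Q)^n$.

*Step 4: averaging.* Let $\mathcal G$ be the set of increasing grids in $W$. Since $Q(J')\subseteq\Gamma(J')$, Step 3 and (3) give
$$\mathbb E_{\mathbf x,\mathbf y}\,1_{\mathcal G}\,\mu(\Gamma(\mathbf y))^{n-1}\ge\delta^*p^{n^2+n(n-1)}.$$
By Cauchy–Schwarz and Lemma 6(b) with $a=3n-2$ and $b=n$, the square of the left side is at most $2\mu(\mathcal G)\,p^{n^2+2n(n-1)}$. Therefore $\mu(\mathcal G)\ge\delta^*p^{n^2}$. ∎

## 5. When the rounding ignores one coordinate

A *long grid* is a three-dimensional increasing grid whose sides are $n,n,\ell$ in some order.

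**Proposition 8.** Let $0<\delta\le1/2$ and $0<p,\gamma\le1$. Let $\varepsilon\ll\delta$ and $\eta\ll\varepsilon p\gamma/T$, and let $|X|,|Y|,|Z|\ge1/\eta$. Let $f$ be injective on $X\times Y\times Z$, with a rounding $v$ into $[T]$.

Suppose $G\subseteq X\times Z$ is $(p,\eta)$-spread, $H\subseteq Y\times Z$ has measure at least $\gamma$, and $g:X\times Y\to[T]$. Suppose $W\subseteq X\times Y\times Z$ satisfies:

1. Every $(x,y,z)\in W$ has $(x,z)\in G$, $(y,z)\in H$ and $v(x,y,z)=g(x,y)$.
2. For every $(y,z)\in H$ we have $\mu(W_{yz})\ge\delta p$, and each value of $v$ is taken on a subset of $W_{yz}$ of measure at most $\varepsilon p$.

Then $f$ has a long grid.

*Proof.* Suppose not. Below, the numbers $\delta_i$ depend only on $\delta$ and $n$ and are at least $\delta^*$, so $\varepsilon\ll\delta_i$. The numbers $\gamma_i$ are at least $(\delta\gamma/T)^*$. Neighbourhoods $\Gamma$ refer to $G$.

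*Step 1: making the $Z$-direction increasing.* Let $Y_0=\{y:\mu(H_y)\ge\gamma/2\}$, so $\mu(Y_0)\ge\gamma/2$. Fix $y\in Y_0$. A *$y$-class* is a level set of $g(\cdot,y)$. It is *small* if its measure is at most $\sqrt\varepsilon$.

Let $D_y$ be the set of $x$ that lie in a small $y$-class and satisfy $\mu(W_{xy})\ge\delta p\mu(H_y)/4$. By condition 2, the part of $W_y$ over $D_y$ has measure at least
$$(\delta-\sqrt\varepsilon-\delta/4)\,p\mu(H_y)\ge\delta p\mu(H_y)/2.$$
Spreadness then gives $\mu(D_y)\ge\delta/4$.

For $\mathbf z\in Z^n$, let $D_y(\mathbf z)\subseteq\Gamma(\mathbf z)$ be the set of $x\in D_y$ with all $(x,y,z_j)\in W$ and $f(x,y,z_1)<\dots<f(x,y,z_n)$. Each $x\in D_y$ lies in $D_y(\mathbf z)$ for $\binom{|W_{xy}|}{n}$ tuples $\mathbf z$. Hence
$$\mathbb E_{\mathbf z\in H_y^n}\,\mu(D_y(\mathbf z))\ge\frac\delta4\Big(\frac{\delta p}{4n}\Big)^n=:3\delta_1(2p)^n.$$
Call $(y,\mathbf z)$ *good* if

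- $\mu(D_y(\mathbf z))\ge\delta_1(2p)^n$;
- $\mu(\Gamma(\mathbf z))\le(2p)^n$;
- every small $y$-class meets $\Gamma(\mathbf z)$ in measure at most $\sqrt\varepsilon\,(2p)^n$.

By Lemma 6(c) and the smallness of $\eta$, the last two conditions fail for at most a $\delta_1p^n$ fraction of $H_y^n$. So at least a $\delta_1$ fraction of $H_y^n$ is good for $y$.

The good pairs thus have measure at least $\delta_1(\gamma/2)^{n+1}=:2\gamma_1$. For a set of $\mathbf z$ of measure at least $\gamma_1$, the set $Y(\mathbf z)=\{y\in Y_0:(y,\mathbf z)\text{ is good}\}$ therefore has measure at least $\gamma_1$.

*Step 2: many columns of $g$ agree.* Fix such a $\mathbf z$, and put $b=\lfloor\delta_1(2p)^n|X|/(2n)\rfloor$. For $y\in Y(\mathbf z)$, sort $D_y(\mathbf z)$ by $g(\cdot,y)$, cut off $2n$ consecutive parts of size $b$, and keep every second part.

Each $y$-class has at most $b$ elements in $D_y(\mathbf z)$. So we obtain blocks $B_1(y),\dots,B_n(y)$ with $g(\cdot,y)$ strictly increasing from block to block. Their common measure relative to $\Gamma(\mathbf z)$ is at least $\delta_1/(4n)$.

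Apply Lemma 4 to $g$ on $\Gamma(\mathbf z)\times Y(\mathbf z)$. Case (a), together with $\mathbf z$, would give a long grid. So there are $Q\subseteq Y(\mathbf z)$, of measure at least some $\gamma_2$ in $Y$, and a function $h$ with the following property. At least a $\delta_2:=\delta_1/(8n^2\ell)$ fraction of the pairs in $\Gamma(\mathbf z)\times Q$ satisfy $x\in D_y$ and $g(x,y)=h(x)$.

For $y,y'\in Y_0$ define
$$A(y,y')=\{x\in D_y\cap D_{y'}:g(x,y)=g(x,y')\},$$
a set that does not depend on $\mathbf z$. By Cauchy–Schwarz, its relative measure in $\Gamma(\mathbf z)$ averages at least $\delta_2^2$ over $Q^2$. Also $\mu(\Gamma(\mathbf z))\ge\delta_1(2p)^n$. So at least a $\delta_2^2/2$ fraction of $Q^2$ satisfies
$$\mu(A(y,y')\cap\Gamma(\mathbf z))>\delta_3(2p)^n,\qquad\delta_3:=\delta_1\delta_2^2/2.\tag{4}$$

Now let $\mathbf z$ vary. The triples $(y,y',\mathbf z)$ satisfying (4) have measure at least $\gamma_1\gamma_2^2\delta_2^2/2=:2\gamma_3$. By Lemma 6(c), those with $\mu(A(y,y'))\le\delta_3$ have measure at most $n\eta/(p^n\delta_3)\le\gamma_3$. We can therefore fix $y'$ such that
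$$Y_1=\{y\in Y_0:\mu(A(y,y'))>\delta_3\}$$
has measure at least $\gamma_3$.

*Step 3: a set on which $v$ depends only on $x$.* Let
$$W'=\{(x,y,z)\in W:y\in Y_1,\ x\in A(y,y')\}.$$
On $W'$ we have $v(x,y,z)=g(x,y')$, and $x$ lies in a small $y'$-class. For $y\in Y_1$, the definition of $D_y$ gives $\mu(W'_y)\ge4\delta_4p\mu(H_y)$, where $\delta_4=\delta\delta_3/16$.

Let $H'=\{(y,z):\mu(W'_{yz})\ge2\delta_4p\}$. For $y\in Y_1$, spreadness gives $p\mu(H'_y)+\eta\ge2\delta_4p\mu(H_y)$. Hence $\mu(H')\ge\gamma_3\delta_4\gamma/2=:\gamma_4$.

Choose $\theta\ll\varepsilon p\gamma_4$. By Lemma 6(a) there are $q\ge\gamma_4$ and a rectangle $Y'\times Z'$ on which $H'$ is $(q,\theta)$-spread and has density at least $q/2$. Both $\theta$ and the measure of this rectangle are at least $(\varepsilon p\gamma/T)^*$, so $\eta$ is negligible compared with them.

From now on $\mu'$ denotes measure with $Y,Z$ replaced by $Y',Z'$. Let $S$ be the part of $W'$ over $H'\cap(Y'\times Z')$. Then $\mu'(S)\ge\delta_4pq$.

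*Step 4: a double count.* Put $Z_x=\{z\in Z':(x,z)\in G\}$, so $S_x\subseteq Y'\times Z_x$. By Lemma 6(c), we have $\mu'(Z_x)\le2p$ outside a set of $x$ of measure at most $\eta/(p\mu(Z'))$. When this bound holds, $\mu'(S_x)\le2pq+\theta\le3pq$. So a set of $x$ of measure at least $\delta_4/12$ satisfies
$$\mu'(Z_x)\le2p\quad\text{and}\quad\mu'(S_x)\ge\delta_4pq/2.$$

For such $x$, spreadness of $H'$ gives $\mu'(Z_x)\ge\delta_4p/4$. Relative to $Y'\times Z_x$, the graph $H'$ is $(q,4\theta/(\delta_4p))$-spread and $S_x$ has density at least $\delta_4q/4$. Both sides have at least $1/\theta$ elements, so Proposition 7 applies to $f(x,\cdot,\cdot)$ on $S_x$.

Let $\Lambda$ be the measure of the triples $(x,\mathbf y,\mathbf z)\in X\times(Y')^n\times(Z')^n$ for which $(\mathbf y,\mathbf z)$ is an increasing grid for $f(x,\cdot,\cdot)$ in $S_x$. We have shown that
$$\Lambda\ge\frac{\delta_4}{12}\cdot\delta_4^*\,q^{n^2}\Big(\frac{\delta_4p}{4}\Big)^n=:\delta_5\,p^nq^{n^2}.$$

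For fixed $(\mathbf y,\mathbf z)$, the admissible $x$ lie in $\Gamma(\mathbf z)$ and in small $y'$-classes. They meet fewer than $\ell$ classes, since $\ell$ of them sorted by strictly increasing $g(x,y')$ would complete a long grid. Applying Lemma 6(b) to $H'$ and Lemma 6(c) to $G$, we obtain
$$\Lambda\le2q^{n^2}\cdot\ell\sqrt\varepsilon\,(2p)^n+\frac{Tn\eta}{p^n\sqrt\varepsilon\,\mu(Z')^n}<\delta_5\,p^nq^{n^2}.$$
This is a contradiction. ∎

## 6. Every large three-dimensional array has a long grid

**Theorem 9.** There is an absolute constant $C$ such that every three-dimensional array of side at least $2^{n^C}$ has a long grid.

*Proof.* Choose in turn
$$\delta\ll\tfrac12,\qquad\varepsilon'\ll\delta,\qquad\varepsilon\ll\varepsilon',\qquad 1/T\ll\varepsilon,\qquad\eta\ll1/T,\qquad 1/N\ll\eta,$$
and round $N$ up to a multiple of $T$. Then $N\le2^{n^{O(1)}}$. Suppose $f$ is an array on $X\times Y\times Z=[N]^3$ with no long grid. Let $v$ be its rounding into $T$ equal classes.

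*Step 1: a direction along which $v$ varies.* Call a point *heavy* in a direction if its value occupies more than an $\varepsilon$ fraction of its line in that direction.

The points of a given value that are heavy in all three directions have each two-dimensional projection of measure at most $1/(\varepsilon T)$. The Loomis–Whitney inequality [LW] bounds the square of the measure of a set by the product of the measures of its three projections. Summing over the values, all such points have measure at most $T(\varepsilon T)^{-3/2}\le1/4$.

After renaming the axes, the set $U$ of points not heavy in the $Y$-direction has measure at least $1/4$.

*Step 2: a formula for $v$.* At least $1/8$ of the layers $U_z$ have measure at least $1/8$. Apply Proposition 7 to them with $p=1$. The triples $(\mathbf x,\mathbf y,z)$ for which $(\mathbf x,\mathbf y)$ is an increasing $n\times n$ grid in $U_z$ then have measure at least $n^2\ell\delta$.

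For fixed $(\mathbf x,\mathbf y)$, the vectors $(v(x_i,y_j,z))_{i,j}\in[T]^{n^2}$ arising from these triples contain no strict chain of $\ell$ points. By Lemma 3 and the pigeonhole principle, there is a position $(a,b)$ with the following property. On a set of triples of measure at least $\delta$, the value $v(x_a,y_b,z)$ is a function of $\mathbf x$, $\mathbf y$ and the other $n^2-1$ values.

By averaging, fix all $x_i$ with $i\ne a$ and all $y_j$ with $j\ne b$. None of the other values involves both $x_a$ and $y_b$. So we obtain $W\subseteq U$ with $\mu(W)\ge\delta$ on which
$$v(x,y,z)=F\big(x,y,\alpha(x,z),\alpha'(y,z)\big),\tag{5}$$
where $\alpha$ and $\alpha'$ each take at most $T^{n^2}$ values.

*Step 3: fixing $\alpha$.* Put $\gamma=\delta/(32T^{n^2})$. The pairs $(x,z)$ with $\mu(W_{xz})\ge\delta/2$ have measure at least $\delta/2$. Those among them with the most popular value of $\alpha$ form a graph of measure at least $\gamma$.

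By Lemma 6(a), its restriction $G$ to some rectangle is $(p,\eta)$-spread and has density at least $p/2$, where $p\ge\gamma$. The sides of this rectangle have at least $1/\eta$ elements. Replace $X$ and $Z$ by these sides, and $W$ by its part over $G$. Now $\mu(W)\ge\delta p/4$, and $\alpha$ is constant on $G$. Spreadness, applied for each $y$, gives
$$\mu(W\cap(X\times R))\le p\mu(R)+\eta\qquad\text{for all }R\subseteq Y\times Z.\tag{6}$$

Call $(x,y,z)\in W$ *frequent* if its value is taken on a subset of $W_{yz}$ of measure more than $\varepsilon'p$, and *rare* otherwise. One of the two kinds has measure at least $\delta p/8$.

*Case 1: the rare points have measure at least $\delta p/8$.* By (6), the pairs $(y,z)$ over which the rare points have measure at least $\delta p/16$ form a set of measure at least $\delta/32$. Let $H$ consist of those with the most popular value of $\alpha'$, so $\mu(H)\ge\gamma$.

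By (5), on the rare points over $H$ the value $v$ is a function of $(x,y)$. Proposition 8, with $\delta/16$ and $\varepsilon'$ in place of $\delta$ and $\varepsilon$, gives a long grid.

*Case 2: the frequent points have measure at least $\delta p/8$.* By (6), the pairs $(y,z)$ lying under a frequent point have measure at least $\delta/16$. For each such pair, let $g(y,z)$ be the value of a frequent point over it. Define $g$ arbitrarily elsewhere. The set $W'\subseteq W$ on which $v=g(y,z)$ has measure at least $\varepsilon'\delta p/16$.

Put $\delta'=\varepsilon'\delta/64$, and let $H=\{(z,x):\mu(W'_{xz})\ge\delta'\}$. Since $\mu(G)\le2p$, we have $\mu(H)\ge2\delta'p\ge\delta'\gamma$. Since $W'\subseteq U$, each value is taken on a subset of $W'_{xz}$ of measure at most $\varepsilon$, and $\varepsilon\ll\delta'$.

Apply Proposition 8 to the part of $W'$ over $H$. Take $(Y,Z,X)$ in the roles of $(X,Y,Z)$, and use the complete graph, which is $(1,\eta)$-spread. Again we get a long grid.

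Both cases contradict our assumption. ∎

## 7. From long grids to lexicographic cubes

We adapt the dominant-coordinate idea of [BST] and a colouring from [FG] to arrays with only one long side.

**Lemma 10.** Let $m\ge2$ and $n\ge Cm^4$, where $C$ is a large absolute constant. Every $n\times n\times2^n$ array that increases in each coordinate has a subarray of side $m$ that is lexicographic after permuting the axes.

*Proof.* Start all indices at $0$. Put
$$r=3m^2,\qquad r'=m2^{4m^2},\qquad s=m2^{2mr}.$$
For $C$ large, the coarse array $F(u)=f(2m^2u_1,\,2m^2u_2,\,msu_3)$ is defined on the integer box $[0,6r+3]^2\times[0,6r'+3]$.

Say that $w$ *separates in direction $i$* if $F(w+2e_i)>F(w+e_j+e_k)$, where $\{i,j,k\}=\{1,2,3\}$. For $u\in[2,6r+1]^2\times[2,6r'+1]$, the function $F$ decreases at some step of the closed walk
$$u\ \to\ u+(-2,1,1)\ \to\ u+(-1,-1,2)\ \to\ u.$$
A decrease at step $i$ says that $u+t_i$ separates in direction $i$, where
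$$t_1=(-2,0,0),\qquad t_2=(-2,-1,1),\qquad t_3=(-1,-1,0).$$

Some $i$ works for at least a third of all $u$. So on some line in direction $i$ we can choose separating points $w$ whose $i$-th coordinates have the same parity: $r$ of them if $i\le2$, and $r'$ of them if $i=3$.

For each chosen $w$, consider the two-dimensional subarray of $f$ spanned by the coarse points $w$ and $w+e_j+e_k$. Call it a *layer*. The layers are parallel and lie over the same rectangle. All entries of each layer are smaller than all entries of the next. It therefore suffices to find $m$ layers that are lexicographic on a common $m\times m$ subgrid, for the same order of the two axes.

In a layer $\phi$, colour the square $(a,b)$ red if
$$\phi(am,(b+1)m)<\phi((a+1)m,bm),$$
and blue otherwise. Given $m$ red squares with the same $b$, take their first coordinates $am$ and the second coordinates in $[bm,(b+1)m)$. These form a lexicographic subgrid. Symmetrically, $m$ blue squares with the same $a$ give one for the other order of the axes.

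If $i=3$, each layer has $2m\times2m$ squares. Among the $r'$ layers, $m$ have identical colourings. One colour occurs at least $2m^2$ times, which gives $m$ red squares with the same $b$ or $m$ blue squares with the same $a$.

If $i\le2$, each layer has $2m\times s$ squares. By the choice of $s$, there are $m$ values of $b$ on which the colour depends only on $a$ and the layer. If $m$ layers are entirely red on these values, we are done. Otherwise at least $2m^2$ layers have a blue $a$, and $m$ of them share it. ∎

*Proof of Theorem 2.* To find a lex-monotone subarray of side $t\ge2$, take $m=t^2$ and $n=\lceil Cm^4\rceil$. By Theorem 9, every array of side $2^{n^{O(1)}}=2^{t^{O(1)}}$ has a long grid. Lemma 10 gives a cube of side $m$ that is lexicographic, up to permuting the axes, with respect to the orders of the grid.

On each axis, Erdős–Szekeres selects $t$ of the $m$ indices on which the grid order agrees with the natural order or with its reverse. The resulting subarray is lex-monotone. ∎

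## 8. Open problems

In two dimensions, $\log M_2(n)$ now lies between constant multiples of $n\log n$ and $n^2\log n$, and its exact order remains open.

For $d\ge4$, the level sets of the functions corresponding to $\alpha$ and $\alpha'$ in (5) are hypergraphs. Our approach would need a hypergraph substitute for Lemma 6 with comparable bounds, which we do not have.
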